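\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\poly}{\operatorname{poly}}

\title{A short proof that the Sherrington-Kirkpatrick partition function is hard on average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gamarnik and K{\i}z{\i}lda\u{g} on the average-case hardness of the Sherrington-Kirkpatrick partition function. If a polynomial-time algorithm computes this function exactly, from finite-precision inputs, with probability at least $n^{-k}$, then every $\#P$ function can be computed in randomized polynomial time. We add $t^2$ to the weights on the edges of a graph and $t$ to all other weights. This barely changes the law of the input, and it turns the partition function into a polynomial in $t$ whose top coefficient counts maximum cuts. One linear system gives a short list of candidates for the count, and a sum-check argument shows that short lists suffice. The proof uses no finite fields, no estimates on primes, no pairwise independent sampling and no bivariate factorization.

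The same proof applies in the real-valued computational model. There it lowers the required success probability from $\frac34+\frac1{\poly(n)}$ to $\frac1{\poly(n)}$, which answers a question of Gamarnik and K{\i}z{\i}lda\u{g}.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the cost of evaluating, exactly, the partition function of a random spin glass. In the Sherrington-Kirkpatrick (SK) model \cite{SK75} with random external field, a configuration $\bs\in\{-1,1\}^n$ has energy
\[
H(\bs)=\frac{\beta}{\sqrt n}\sum_{i<j}J_{ij}\sigma_i\sigma_j+\sum_i (B_i-C_i)\sigma_i ,
\]
where $\beta>0$ is fixed and the $J_{ij},B_i,C_i$ are independent standard normal variables. The partition function is $\sum_{\bs}e^{-H(\bs)}$.

Gamarnik and K{\i}z{\i}lda\u{g} \cite{GK21} proved that computing it is $\#P$-hard on average. In their main theorem, the exponentiated couplings and fields are truncated to $N$ binary places, where $N$ lies between a multiple of $\log n$ and a power of $n$. The algorithm only has to be correct with probability $n^{-k}$. We reprove this theorem for a somewhat larger range of $N$.

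The proof in \cite{GK21}, which is the only one we know of, adapts the work of Cai, Pavan and Sivakumar \cite{CPS99} on the permanent over a finite field, itself a descendant of Lipton's reduction \cite{Lip91}. It shows that a truncated log-normal variable is nearly uniform modulo a prime. It then removes one spin at a time. Each removal uses a curve of pairwise independent points, a bound on the number of candidate polynomials, and Sudan's list decoder with its factorization step. Finally, the answers for many primes are combined by the Chinese remainder theorem, with the prime number theorem supplying the primes.

Our reduction stays in the integers, and never moves the random input far. Given a graph $G$, we add $t^2$ to the integer weights on its edges and $t$ to all other weights. Three observations then do the work.
\begin{enumerate}
\item The shifted partition function is a polynomial in $t$. For suitable $G$, its top coefficient is a known multiple of the number of maximum cuts of $G$. The disorder affects only the lower coefficients.
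\item Integer shifts commute with rounding, and a small shift hardly changes a unimodal density. So the algorithm still succeeds with probability about $n^{-k}$ at each polynomially bounded $t$.
\item We need only the top coefficient, and it is a root of a univariate polynomial found by solving one linear system.
\end{enumerate}
The outcome is a short list of candidates for any $\#P$ count. A sum-check argument, which no longer involves the SK model, turns such lists into exact answers. We prove all of these steps. The outside results we use are the $\#P$-completeness of counting independent sets and the Budan-Fourier rule of signs.

Several of the ideas have earlier sources. Aaronson and Arkhipov \cite{AA11} used small perturbations of a continuous random input, as does the real-valued part of \cite{GK21}. Bouland, Datta, Fefferman and Hern\'andez \cite{BDFH24} read a worst-case permanent off the top coefficient of such a perturbation. The linear system is Sudan's \cite{Sud97}, and extracting one coefficient as a univariate root is the first step of the root-finder of Roth and Ruckenstein \cite{RR00}. That polynomial-size lists suffice for $\#P$ is due, for deterministic algorithms, to Cai and Hemachandra \cite{CH91}, and rests on the technique of Lund, Fortnow, Karloff and Nisan \cite{LFKN92}. Over finite fields, lists are pruned in a related way in \cite{CPS99,NM24}. Our graph is a variant of the textbook reduction to maximum cut \cite[Chapter 9]{Pap94}; Jerrum and Sinclair \cite{JS93} used the counting of maximum cuts to prove worst-case hardness for the Ising model. What we add is the shift by $t$ and $t^2$, and the observation that with it these tools prove the theorem directly, without reduction modulo primes.

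The second part of the paper treats real-valued computation without external field. Here \cite{GK21} gives a separate proof, which needs success probability $\frac34+\frac1{\poly(n)}$, and asks whether $\frac1{\poly(n)}$ is enough. Our argument shows that it is.

We end with some notation. We write $[n]=\{1,\dots,n\}$, $\log$ for the logarithm to base $2$, and $d_{TV}$ for total variation distance. Implied constants may depend on $\beta$ and on the fixed exponents $k,\alpha$. For a graph $G$ on $[n]$, $\cut_G(\bs)$ is the number of edges $ij$ with $\sigma_i\ne\sigma_j$, and $I(\bs)$ is the same quantity for the complete graph. Thus $I(\bs)\le n^2/4$, with equality exactly when $\bs$ is \emph{balanced}, that is, $\sum_i\sigma_i=0$. A circuit $\Gamma$ consists of two-input NAND gates and has one output. Its number of inputs and gates is $|\Gamma|$, and the number of assignments it accepts is $\#\Gamma$.

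\section{Average-Case Hardness with Finite-Precision Inputs}

\subsection{Model and Main Result}

We use the formulation of \cite[Section 2.1]{GK21}, in which the Gibbs weight of $\bs$ is written as a product over its cut and its signs. For a precision $N=N(n)$, the input is the integer vector $\X=(\widetilde{\mathbf J},\widetilde{\mathbf B},\widetilde{\mathbf C})$ with coordinates
\[
\widetilde J_{ij}=\lfloor 2^Ne^{\beta J_{ij}/\sqrt n}\rfloor,\qquad
\widetilde B_i=\lfloor 2^Ne^{B_i}\rfloor,\qquad
\widetilde C_i=\lfloor 2^Ne^{C_i}\rfloor .
\]
With denominators cleared, the partition function is
\begin{equation}\label{eq:Z}
Z_n(\X)=\sum_{\bs\in\{-1,1\}^n}2^{N\left(\binom n2-n-I(\bs)\right)}
\prod_{i:\,\sigma_i=-1}\widetilde B_i\prod_{i:\,\sigma_i=1}\widetilde C_i
\prod_{i<j:\,\sigma_i\ne\sigma_j}\widetilde J_{ij}.
\end{equation}

\begin{theorem}\label{thm:main}
Fix $k,\alpha>0$, and let $(5k+7)\log n\le N\le n^\alpha$. Let $\mathcal A$ be a deterministic or randomized algorithm, running in time polynomial in $n$, such that
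\[
\pr\big(\mathcal A(\X)=Z_n(\X)\big)\ge n^{-k}
\]
for all large $n$. Then every $\#P$ function can be computed in polynomial time, on every input, by a randomized algorithm with bounded error.
\end{theorem}

This contains \cite[Theorem 2.1]{GK21}, where the constant in the lower bound on $N$ is $3\alpha+21k/2+10+\epsilon$. That paper abbreviates the conclusion as ``$P=\#P$''. Its reduction is randomized too, and the start of the proof of its Proposition 2.2 says that a randomized worst-case algorithm is what is meant. In standard notation, the conclusion of both papers is $\mathrm{BPP}=\mathrm{P}^{\#\mathrm P}$; neither derandomizes it.

\subsection{Proof of Theorem \ref{thm:main}}

We first use $\mathcal A$ to narrow an arbitrary count down to a short list.

\begin{proposition}\label{prop:list}
Under the assumptions of Theorem \ref{thm:main}, there is a randomized polynomial-time algorithm which, on every circuit $\Gamma$, outputs a list of integers that contains $\#\Gamma$ with probability at least $1/\poly(|\Gamma|)$.
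\end{proposition}

\begin{proof}
Circuits of bounded size can be handled by enumeration, so assume that $|\Gamma|$ is large. We begin by expressing $\#\Gamma$ as a number of cuts.

\begin{lemma}\label{lem:graph}
From $\Gamma$ one can construct, in polynomial time, a simple graph $G$ on $[n]$, with $n$ even and $|\Gamma|\le n=O(|\Gamma|)$, and an integer $0\le s\le 2n$ such that $\cut_G(\bs)\le s$ for all $\bs$. Equality holds for exactly $2\cdot\#\Gamma$ configurations, all of them balanced.
\end{lemma}

The proof is in Section \ref{pf:graph}. Let $\Delta(t)$ be the vector, indexed like $\X$, which equals $t^2$ at the couplings $ij\in E(G)$, and $t$ at every other coupling and at every field coordinate.

Fix any value of $\X$ and substitute $\X+\Delta(t)$ in \eqref{eq:Z}. The term of $\bs$ becomes its power of $2$ times a monic polynomial in $t$ of degree $n+I(\bs)+\cut_G(\bs)$. This degree is at most
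\[
d=n+\frac{n^2}4+s\le n^2 .
\]
By Lemma \ref{lem:graph}, it equals $d$ for exactly $2\cdot\#\Gamma$ configurations, and these have $I(\bs)=n^2/4$. So, with $\kappa=2^{1+N(\binom n2-n-n^2/4)}$,
\begin{equation}\label{eq:top}
\phi(t):=\kappa^{-1}Z_n\big(\X+\Delta(t)\big)=\#\Gamma\cdot t^d+(\text{terms of degree less than }d).
\end{equation}

Now set $\ell=\lceil 8n^k\rceil$ and $T=d\ell^2=O(n^{2k+2})$. Draw one random input $\X$ and compute
\[
y_t=\kappa^{-1}\mathcal A\big(\X+\Delta(t)\big),\qquad t\in[T].
\]
We stop $\mathcal A$ at its time bound and read any invalid output as $0$. The following lemma, proved in Section \ref{pf:shift}, shows that each query is nearly a typical input.

\begin{lemma}\label{lem:shift}
Let $W=e^{\gamma\xi}$, where $\gamma>0$ and $\xi$ is standard normal. Then $d_{TV}(W+a,W)\le a\,e^{\gamma^2/2}/\gamma$ for all $a\ge0$.
\end{lemma}

The input has at most $n^2$ coordinates. They are independent, and each has the form $\lfloor2^NW\rfloor$ with $\gamma\in\{1,\beta/\sqrt n\}$, so that $e^{\gamma^2/2}/\gamma=O(\sqrt n)$. For $t\in[T]$, each is shifted by an integer $a\le T^2$, and $\lfloor2^NW\rfloor+a=\lfloor2^N(W+2^{-N}a)\rfloor$. Total variation distance does not increase under a map, and is subadditive over independent coordinates. Hence
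\begin{equation}\label{eq:tv}
d_{TV}\big(\X+\Delta(t),\X\big)=O\big(n^2\cdot T^22^{-N}\cdot\sqrt n\big)=O\big(n^{-k-1/2}\big).
\end{equation}
It follows that $\pr(y_t=\phi(t))\ge n^{-k}/2\ge4/\ell$ for every $t\in[T]$.

Let $\theta$ be the fraction of $t\in[T]$ with $y_t=\phi(t)$. Then $4/\ell\le\E\theta\le2/\ell+\pr(\theta>2/\ell)$. Since $2T/\ell=2d\ell$, this gives
\begin{equation}\label{eq:agree}
\pr\big(y_t=\phi(t)\text{ for more than }2d\ell\text{ values of }t\in[T]\big)\ge\frac2\ell .
\end{equation}
This much agreement confines the top coefficient to a short list.

\begin{lemma}\label{lem:decode}
Given positive integers $d,\ell,n$ and real numbers $y_1,\dots,y_T$, where $T=d\ell^2$, one can compute a list of at most $\ell+1$ integers with the following property. If a real polynomial of degree at most $d$ takes the value $y_t$ at more than $2d\ell$ points $t\in[T]$, and its coefficient of $t^d$ is an integer $c\in[0,2^n]$, then $c$ is on the list.

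The computation takes $\poly(d,\ell,n)$ arithmetic operations and comparisons. For rational $y_t$, its bit complexity is polynomial in $d,\ell,n$ and the length of the data.
\end{lemma}

The proof is in Section \ref{pf:decode}. By \eqref{eq:top}, \eqref{eq:agree} and $\#\Gamma\le2^n$, the list contains $\#\Gamma$ with probability at least $2/\ell$. Drawing $\X$ with fair coins, as described in Section \ref{pf:sample}, lowers this probability by $o(1/\ell)$. This proves the proposition.
\end{proof}

The last step is a statement about $\#P$ alone. It is a randomized form of the theorem of \cite{CH91}, and is proved in Section \ref{pf:select}.

\begin{lemma}\label{lem:select}
Suppose that a randomized polynomial-time algorithm outputs, on every circuit $\Gamma$, a list of integers that contains $\#\Gamma$ with probability at least $1/\poly(|\Gamma|)$. Then every $\#P$ function can be computed in randomized polynomial time with bounded error.
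\end{lemma}

Proposition \ref{prop:list} and Lemma \ref{lem:select} together prove Theorem \ref{thm:main}.\qed

\section{Average-Case Hardness with Real-Valued Inputs}

\subsection{Model and Main Result}

Following \cite[Section 3]{GK21}, we now drop the external field and the scaling. The input is $\X=(X_{ij})_{i<j}$, where $X_{ij}=e^{2J_{ij}}$, and the quantity to be computed is
\[
\widehat Z_n(\X)=\sum_{\bs\in\{-1,1\}^n}\ \prod_{i<j:\,\sigma_i\ne\sigma_j}X_{ij}.
\]
The machine performs arithmetic operations and comparisons on real numbers at unit cost \cite{BSS89}. As in the reduction of \cite{GK21}, it can toss coins and draw exact samples of $\X$, and the algorithm is called on the weights $X_{ij}$.

\begin{theorem}\label{thm:real}
Fix $k>0$. Let $\mathcal O$ be a polynomial-time algorithm in this model such that $\pr(\mathcal O(\X)=\widehat Z_n(\X))\ge n^{-k}$ for all large $n$. Then every $\#P$ function can be computed in this model in randomized polynomial time with bounded error.
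\end{theorem}

This strengthens \cite[Theorem 3.1]{GK21}, and settles both questions about the success probability that are raised in Section 4 of that paper.

\subsection{Proof of Theorem \ref{thm:real}}

Given $\Gamma$, take $G$, $n$, $s$ and $\Delta(t)$ as before, without the field coordinates. In $\widehat Z_n(\X+2^{-n}\Delta(t))$, the term of $\bs$ has degree $I(\bs)+\cut_G(\bs)$ and leading coefficient $2^{-nI(\bs)}$. Thus, with $d=n^2/4+s$ and $\kappa=2^{1-n^3/4}$, the polynomial
\[
\phi(t)=\kappa^{-1}\widehat Z_n\big(\X+2^{-n}\Delta(t)\big)
\]
has degree at most $d$, and its coefficient of $t^d$ is $\#\Gamma$.

Let $\ell=\lceil8n^k\rceil$, $T=d\ell^2$ and $y_t=\kappa^{-1}\mathcal O(\X+2^{-n}\Delta(t))$ for $t\in[T]$. By Lemma \ref{lem:shift} with $\gamma=2$, each query is within total variation distance $O(n^2T^22^{-n})=o(n^{-k})$ of $\X$. So \eqref{eq:agree} holds again, and Lemma \ref{lem:decode} gives a list that contains $\#\Gamma$ with probability at least $2/\ell$. The reduction in Lemma \ref{lem:select} only calls the list algorithm and manipulates integers of polynomial length, so it also runs in this model.\qed

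\section{Conclusion and Future Work}

Both hardness theorems follow from the identity \eqref{eq:top} and the insensitivity of the input to small shifts. The external field, which \cite{GK21} needs in order to remove a spin, plays no role here. Deleting the field factors from \eqref{eq:Z} only lowers $d$ by $n$, so Theorem \ref{thm:main} also holds at zero field. Other fixed variances change only the constant in \eqref{eq:tv}.

Two directions are beyond this argument. First, each coordinate must have room for polynomially many shifts. We therefore obtain nothing for Rademacher couplings, and we do not know whether the lower bound on $N$ can be made independent of $k$. Second, Lemma \ref{lem:decode} needs exact values. Some such restriction is to be expected, since for $\beta<1$ the zero-field partition function can typically be approximated in polynomial time \cite{HLMM26}. It would be interesting to know whether a reduction can prove hardness of approximation at low temperature.

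\section{Appendix: Proofs of the Lemmas}

\subsection{Proof of Lemma \ref{lem:graph}}\label{pf:graph}

Take a vertex for each input and each gate of $\Gamma$, and one more vertex $o$. Call a vertex \emph{true} if its spin differs from $\sigma_o$. Call a triple of vertices \emph{mixed} if its spins are not all equal.

For each gate $u$ with inputs $v,w$, form the triples $(u,v,o)$, $(u,w,o)$ and $(u,v,w)$. The first two are mixed exactly when $u\vee v$ and $u\vee w$ hold. Given this, the third is mixed exactly when $u\wedge v\wedge w$ fails. So all three are mixed exactly when $u=\neg(v\wedge w)$. Form also the triple $(u_*,o,o)$, where $u_*$ is the output; it is mixed exactly when $u_*$ is true. Let $\tau$ be the number of triples. Since $\sigma_o$ is free, exactly $2\cdot\#\Gamma$ spin assignments make all the triples mixed.

For each triple $(u_1,u_2,u_3)$, add a triangle on three new vertices $u_1',u_2',u_3'$, and the three edges $u_ju_j'$. At most five of these six edges are cut. Five are cut exactly when each $u_j'$ is opposite to $u_j$ and the triple is mixed. Finally, attach a new leaf to every vertex constructed so far. The resulting graph $G$ is simple and has $n=2(|\Gamma|+1+3\tau)$ vertices.

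Every configuration cuts at most $s=5\tau+n/2\le2n$ edges. It cuts $s$ edges exactly when all triples are mixed, each $u_j'$ is opposite to $u_j$, and each leaf is opposite to its neighbor. There are $2\cdot\#\Gamma$ such configurations, and the condition on the leaves makes them balanced.\qed

\subsection{Proof of Lemma \ref{lem:shift}}\label{pf:shift}

The density $\rho$ of $W$, extended by zero to $(-\infty,0]$, is continuously differentiable. It increases to its maximum $M=e^{\gamma^2/2}/(\gamma\sqrt{2\pi})$ at the point $e^{-\gamma^2}$, and then decreases to zero. Hence $\int|\rho'|=2M$, and
\[
d_{TV}(W+a,W)=\frac12\int|\rho(x)-\rho(x-a)|\,dx\le\frac a2\int|\rho'(x)|\,dx=aM.
\]
This gives the stated bound.\qed

\subsection{Proof of Lemma \ref{lem:decode}}\label{pf:decode}

By Gaussian elimination, find a nonzero polynomial
\[
Q(t,y)=\sum_{i=0}^{d\ell}\sum_{j=0}^{\ell}q_{ij}t^iy^j
\qquad\text{with}\qquad Q(t,y_t)=0\ \text{ for all }t\in[T].
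\]
One exists, because there are $(d\ell+1)(\ell+1)>T$ unknowns. Let $D\le2d\ell$ be the largest value of $i+dj$ with $q_{ij}\neq0$, and put
\[
R(y)=\sum_{i+dj=D}q_{ij}y^j .
\]
This polynomial has degree at most $\ell$. It is nonzero, because $j$ determines $i$ in the sum.

Let $\phi$ be a polynomial as in the statement, with coefficient $c$ at $t^d$. Then $Q(t,\phi(t))$ has degree at most $D$ and more than $2d\ell\ge D$ roots, so it vanishes identically. Its coefficient of $t^D$ is $R(c)$. Therefore $R(c)=0$.

It remains to list the integer roots of $R$ in $[0,2^n]$. Let $V(a)\in\{0,\dots,\ell\}$ be the number of sign changes in $R(a),R'(a),\dots,R^{(\ell)}(a)$, with zeros omitted. The Budan-Fourier theorem \cite[Section 2.2]{BPR06} says that, for $a<b$, the number of roots of $R$ in $(a,b]$ is at most $V(a)-V(b)$. So $V$ is nonincreasing, and $V(a)>V(c)$ for all $a<c$. For each $j\in\{0,\dots,\ell\}$, find by binary search the least integer $a\in[0,2^n]$ with $V(a)\le j$, if there is one, and put it on the list. The choice $j=V(c)$ gives $c$. Both the elimination and the searches obey the stated bounds.\qed

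\subsection{Proof of Lemma \ref{lem:select}}\label{pf:select}

Counting the independent sets of a graph, or equivalently the solutions of a monotone 2-CNF formula, is $\#P$-complete under polynomial-time Turing reductions \cite{Val79}. It is enough to solve this problem with error probability $o(1)$. Given a graph $G'$ on $[m]$, let
\[
F(z_1,\dots,z_m)=\prod_{uv\in E(G')}(1+2^mz_uz_v).
\]
For $z\in\{0,1\}^m$, the value $F(z)$ is $1$ if $z$ is the indicator of an independent set, and is a multiple of $2^m+1$ otherwise. The desired count is therefore the remainder of $S_0=\sum_{z\in\{0,1\}^m}F(z)$ on division by $2^m+1$.

Choose $r_1,\dots,r_m$ independently and uniformly from $[2^m]$. For $i\in[m]$, define
\[
g_i(t)=\sum_{z\in\{0,1\}^{m-i}}F(r_1,\dots,r_{i-1},t,z),\qquad S_i=g_i(r_i).
\]
Then $S_{i-1}=g_i(0)+g_i(1)$, and $S_m=F(r_1,\dots,r_m)$ can be computed directly. So it suffices to recover the polynomial $g_i$ from $S_i$, for $i=m,\dots,1$ in turn.

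The polynomial $g_i$ has degree less than $m$. Its coefficients are nonnegative integers with sum $g_i(1)<K$, where $K=2^mF(2^m,\dots,2^m)$ has $O(m^3)$ bits. They are therefore the $m$ base-$K$ digits of $g_i(K)$. Moreover, $g_i(K)$ is the number of pairs $(z,y)$ with $z\in\{0,1\}^{m-i}$ and $y$ an integer satisfying
\[
0\le y<F(r_1,\dots,r_{i-1},K,z).
\]
Thus $g_i(K)=\#\Gamma_i$ for a circuit $\Gamma_i$ that can be built from $G'$ and $r_1,\dots,r_{i-1}$ in time $\poly(m)$.

Run the list algorithm on $\Gamma_i$ polynomially many times and merge the outputs. Discard the entries outside $[0,K^m)$, and read the base-$K$ digits of each remaining entry as the coefficients of a polynomial. This gives at most $L=\poly(m)$ polynomials of degree less than $m$, and $g_i$ is among them except with probability $2^{-m}$.

The list is independent of $r_i$. Hence the probability that some other polynomial on it agrees with $g_i$ at $r_i$ is at most $Lm2^{-m}$. Outside these two events, $g_i$ is the only polynomial on the list whose value at $r_i$ is $S_i$, and we select it. The total error probability is at most $m(1+Lm)2^{-m}=o(1)$.\qed

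\subsection{Drawing the Input with Fair Coins}\label{pf:sample}

Suppose first that $\beta$ is rational and that $N$ and $\ell$ are known. A coordinate $Y=\lfloor2^Ne^{\gamma\xi}\rfloor$ satisfies
\[
\pr(Y<j)=\Phi\big(\gamma^{-1}\ln(2^{-N}j)\big),\qquad j=1,2,\dots,
\]
where $\Phi$ is the standard normal distribution function. For $j\le2^{N+n}$, any one of these thresholds can be computed to $N+2n$ binary places in polynomial time. Draw a uniform $U\in[0,1]$ to the same accuracy, and locate it among the thresholds by binary search. This returns the exact inverse-transform sample, unless $U$ is within $O(2^{-N-2n})$ of one of the $2^{N+n}$ thresholds or exceeds the last one. These events have total probability $O(2^{-n})$. So $\X$ is sampled with total variation error $O(n^22^{-n})=o(1/\ell)$.

In general, replace $\beta$ by the nearest multiple $\beta'$ of $1/(\ell n^3)$. Centered normal laws with standard deviations $\beta$ and $\beta'$ are at distance $O(|\beta-\beta'|)$, so the law of $\X$ changes by $o(1/\ell)$. The triple $(N,\ell,\beta')$ lies in an explicit set of polynomial size. We run the reduction for every triple in this set and merge the lists, which is harmless because Proposition \ref{prop:list} allows extra entries. Thus no computability assumption on $\beta$, $k$ or $N(n)$ is needed.

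\end{document}
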